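\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\lpf}{\mathit{lpf}}
\newcommand{\plog}{\log^{O(1)}n}
\newcommand{\mycap}[1]{\smallskip\noindent\textbf{\textit{#1}}}

\title{Lightweight Lempel-Ziv Parsing:\\ Linear Time and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that the Lempel-Ziv decomposition of a read-only string of length $n$ over an alphabet of size $\sigma$ can be computed deterministically in $O(n+n\log^*n/\log_\sigma n)$ time using $\epsilon n$ bits on top of the string, for any constant $\epsilon>0$. The best previous time in this space was $O(n(\log\sigma+\log\log n))$. Our bound is linear whenever $\log\sigma=O(\log n/\log^*n)$, and for all larger alphabets we prove a matching lower bound. In particular, for $\sigma=n$, reporting the factors from left to right in $\epsilon n$ bits takes $\Theta(n\log^*n)$ time.
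\end{abstract}

\section{Introduction}

The Lempel-Ziv decomposition~\cite{LZ} greedily cuts a string into factors that have occurred before. It underlies LZ77 compressors and many compressed indexes. On large inputs, the memory needed to compute it is often a greater obstacle than the time.

A string of length $n$ over an alphabet of size $\sigma$ occupies $n\log\sigma$ bits, or $\Theta(n/r)$ machine words, where $r=\log_\sigma n$. With working space of the same order, the decomposition can be found in linear time~\cite{BP,FIKS}, and even faster if the alphabet is small~\cite{KK24} or the factors are few~\cite{Ellert} (see~\cite{EN} for an implementation of the latter method). A \emph{lightweight} algorithm has only $\epsilon n$ bits besides the read-only input, and it reports the factors from left to right without storing them. The fastest known one, due to Kosolobov~\cite{Kos}, takes $O(n(\log\sigma+\log\log n))$ time. We improve this bound for every alphabet and determine exactly when linear time is possible.

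\begin{theorem}\label{Upper}
Let $\epsilon>0$ be a constant and $2\le\sigma\le n^{O(1)}$. The Lempel-Ziv factors can be reported from left to right deterministically in $O(n+\frac nr\log^*n)$ time using $\epsilon n$ bits on top of the read-only input.
\end{theorem}

\begin{theorem}\label{Lower}
Let $4\le\sigma\le n$. Any algorithm that reports the Lempel-Ziv factors from left to right using $S\ge n/r$ bits on top of the read-only input needs $\Omega(\frac nr(\log^*n-\log^*\frac{Sr}{n}))$ time, even if it is randomized and succeeds only with probability $1/2$.
\end{theorem}

For $S=O(n)$ and $r\le\log^*n$ the two bounds coincide. Hence lightweight parsing in linear time is possible if and only if $\log\sigma=O(\log n/\log^*n)$. In the comparison below, $l$ is the number of factors and the input is not counted in the space.

\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
Time & Bits of space & Note & Author(s)\\
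\hline
$O(n)$ & $O(n\log\sigma)$ & randomized & Belazzougui and Puglisi \cite{BP}\\
$O(n)$ & $O(n\log\sigma)$ & & Fischer et al. \cite{FIKS}\\
$O(n/r+l\log^{3+\epsilon}l)$ & $O(n\log\sigma)$ & & Ellert \cite{Ellert}\\
$O(n\log\sigma/\sqrt{\log n})$ & $O(n\log\sigma)$ & & Kempa and Kociumaka \cite{KK24}\\
$O(n\log n\log\log\sigma)$ & $\epsilon n$ & & K\"arkk\"ainen et al. \cite{KKP}\\
$O(n(\log\sigma+\log\log n))$ & $\epsilon n$ & & Kosolobov \cite{Kos}\\
$O(n+\frac nr\log^*n)$ & $\epsilon n$ & & this paper\\
\hline
\end{tabular}
\end{center}

We do not claim optimality for $\log\sigma=o(\log n/\log^*n)$. For $\log\sigma=o(\sqrt{\log n})$ the algorithm of~\cite{KK24} is faster than ours but uses more space, and we leave open whether its time can be reached in $\epsilon n$ bits.

\subsubsection{Preliminaries.}
We write $[i..j)$ for $\{i,\ldots,j{-}1\}$. The input is a string $s=s[0..n)$ over $[0..\sigma)$, where $\sigma$ is a power of two. A \emph{fragment} $s[i..j)$ is a substring together with its position. It is \emph{old} if it also occurs at a position less than $i$. Subfragments of old fragments are old. Let $\lpf(x)$ be the length of the longest old fragment starting at $x$. In the \emph{Lempel-Ziv decomposition} $s=z_1\cdots z_l$, the factor starting at $x$ has length $\max\{1,\lpf(x)\}$. It is reported as a letter if $\lpf(x)=0$, and otherwise as its length and a \emph{source}, the position of any earlier occurrence. A factor extended by the next letter is never old, so
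\begin{equation}\label{Two}
\text{an old fragment intersects at most two factors.}
\end{equation}

We use the word RAM with $\Theta(\log n)$-bit words, in which $s$ is packed. We assume that $n$ is large and omit harmless roundings. We put $s[i]=\$$ for $i\notin[0..n)$, where \$ is a new letter. Adding a few letters costs $O(1)$ bits per letter, and packed fragments are re-encoded on the fly by table lookups. A \emph{digit} is a string of $\frac12\log n$ bits. A fragment of length $\mu$ consists of $O(1+\mu/r)$ digits, each readable in either direction in $O(1)$ time. Lookup tables and radix sorting cause additive terms $\sqrt n\plog$. Outside the chunks of Section~\ref{SectAnchors}, these arise only $\plog$ times, and we omit them.

We follow~\cite{Kos} in treating factors according to their length. Put $\beta=\log^*n$ and $L=\lceil\log n\rceil^6$. The factor starting at $x$ is \emph{short} if $\lpf(x)\le r/2$, \emph{long} if $\lpf(x)\ge L$, and \emph{medium} otherwise. Sections~\ref{SectShort} and~\ref{SectLong} adapt the methods of~\cite{Kos} for short and long factors. The main work is to find the lengths of the medium factors (Section~\ref{SectMedium}) and to deliver their sources in the right order (Section~\ref{SectReport}). Section~\ref{SectLower} proves Theorem~\ref{Lower} and can be read independently.

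\section{Short Factors}\label{SectShort}

\begin{lemma}[see~\cite{Kos}]\label{Short}
After preprocessing in $O(n)$ time and $o(n)$ bits, a short factor $z$ starting at a given position can be found, with a source, in $O(|z|)$ time.
\end{lemma}
\begin{proof}
We tabulate the leftmost occurrences of the $O(\sqrt n)$ strings of length at most $r/2$. Scanning $s$, at each position we fill the entries for decreasing lengths until we meet one that is already filled. A query tries increasing lengths.\qed
\end{proof}

\section{Medium Factors}\label{SectMedium}

A \emph{match} is a triple $(x,y,\mu)$ with $0\le y<x<n$ and $s[x..x{+}\mu)=s[y..y{+}\mu)$. It is \emph{leftmost} if $y$ is the leftmost occurrence of this string. Our procedures \emph{list} matches in no particular order and without storing them. A match $(x,y,\mu)$ is \emph{served} if a match $(x,y',\mu')$ with $\mu'\ge\mu$ is listed. In this section $L$ may be any number bounded by $\plog$.

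\begin{proposition}\label{Medium}
In $O(n+n\beta/r)$ time and $O(n)$ bits one can list matches so that, for every $x$ with $\lpf(x)>r/2$, some listed match $(x,y,\mu)$ has $\mu\ge\min\{\lpf(x),L\}$.
\end{proposition}

For each of $O(\log\log n)$ scales of lengths, we sample positions consistently and split the sample by context into groups that fit in memory. Reading all contexts at all scales would be too slow. We therefore go from large scales to small ones, skip the places already known to be old, and read a context only until it becomes unique.

\subsection{Main Tools}

A \emph{compact list} stores a nondecreasing sequence of $k$ positions from $[0..n]$ by Elias gamma codes of the differences. It takes $O(k\log(2+n/k))$ bits and is read or written sequentially in $O(1)$ time per item. An item may carry $O(\log n)$ bits of data, provided the data of all items take $O(n)$ bits.

The next lemma is a multikey quicksort~\cite{BS} whose fan-out grows as the subproblems shrink. A similar term $n\log^*n$ appears in the read-only sorting algorithm of Pagh and Pagter~\cite{PP}.

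\begin{lemma}\label{Group}
Consider a compact list of at most $n$ items. Each has a key of $\plog$ digits, accessible in $O(1)$ time per digit, and no key is a proper prefix of another. Let $\delta_i$ be the largest number of leading digits that the key of item $i$ shares with the key of another item. In $O(\sum_i(\beta+\delta_i))$ time and $O(n)$ bits one can partition the items into $\plog$ groups, generated one at a time, whose keys lie in disjoint lexicographic intervals. Each group either consists of equal keys or is \emph{small}: it has at most $n/\log n$ items and is delivered sorted, with equal keys identified.
\end{lemma}
\begin{proof}
A \emph{task} $(X,d)$ is a compact list $X$ whose keys share their first $d$ digits. We start with the whole list and $d=0$. If $|X|\le n/\log n$ or the keys are exhausted, $X$ becomes a group. Otherwise put $a=n/|X|$ and $f=\min\{\log n,2^{\sqrt a}\}$, and count the values of the next digit in an array. Each value occurring more than $|X|/f$ times yields a subtask with parameter $d+1$. The other values are packed greedily into ranges of consecutive values with at most $|X|/f$ items each, and each range yields a subtask with parameter $d$. There are $O(f)$ subtasks, and their lists are measured and written in $O(|X|)$ time.

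Item $i$ enters a subtask of the first kind at most $\delta_i+1$ times. A subtask of the second kind is small or replaces $a$ by at least $2^{\sqrt a}a$, so the item enters $O(\beta)$ of those. A small group is radix sorted from the first digit on, refining all nonsingleton classes together, at cost $O(1+\delta_i)$ for item $i$. This proves the time bound. The recursion has depth $\plog$ and splits fewer than $\log n$ tasks at each depth, which bounds the number of groups.

Pending tasks are kept on a stack. A split task is replaced by its subtasks, of which the largest is processed last. Pending lists are disjoint, so their data take $O(n)$ bits. By concavity, the positions in the subtasks of $X$ take $O(|X|\log(2+fa))=O(n/\sqrt a)$ bits. The tasks that have pending subtasks form a chain in which the sizes at least halve. Hence the stack takes $O(n)$ bits.\qed
\end{proof}

Given a collection of matches, let $e(x)$ be the maximum of $x'+\mu$ over its matches $(x',y,\mu)$ with $x'\le x$, or $0$ if there are none. We call $e$ the \emph{envelope} of the collection. Clearly $e(x)-x\le\lpf(x)$.

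\begin{lemma}\label{Envelope}
The envelope can be maintained in $O(n)$ bits so that $k$ insertions of matches followed by $k$ evaluations at nondecreasing positions take $O(k+n/\log n)$ time.
\end{lemma}
\begin{proof}
We store the graph of $e$ as a monotone lattice path from $(0,0)$ to $(n,n)$, one bit per step. Insertions go to a buffer of capacity $n/\log n$, which is flushed when it is full and before evaluations. To flush it, we radix sort it and write the path of its own envelope in $O(n/\log n)$ time. After any number of steps, the height of the path of the maximum of two functions is the maximum of the heights of their paths. So we can merge the paths $\frac18\log n$ steps at a time, by a table indexed by the next steps of both and by their height difference clipped to $[-\log n..\log n]$. Evaluations are answered by one table-driven scan.\qed
\end{proof}

\begin{lemma}\label{Extend}
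Let $R\le\plog$. Let $X\subseteq[0..n)$ be a compact list in which each $i$ carries a \emph{reach} $g_i\in[1..\min\{R,i{+}1\}]$, with $\sum g_i\le n$. In $O(|X|(\beta+R/r)+\sum g_i)$ time and $O(n)$ bits one can serve every leftmost match $(x,y,\mu)$ with $\mu\le R$ for which there is $d\in[0..\mu)$ such that $x{+}d$ and $y{+}d$ belong to $X$ and have reaches greater than $d$.
\end{lemma}
\begin{proof}
We first show how to \emph{process} a set $G\subseteq X$ of size $O(n/\log n)$, serving the required matches with $x{+}d,y{+}d\in G$. For $d=0,1,\ldots$, we keep the positions $i\in G$ with $g_i>d$ sorted by $s[i{-}d..i{+}R)$. We also keep the lengths of the longest common prefixes of neighbours, with a linear-time range minimum structure~\cite{BF} on them. For $d=0$ this costs $O(1+R/r)$ per position. For each $i$ we find the nearest $j<i$ on either side in this order and list $(i{-}d,j{-}d,h)$, where $h$ is the length of their longest common prefix. One of the two is the best among all $j<i$ (cf.~\cite{CI}). We pass to $d+1$ as in the positional Burrows-Wheeler transform~\cite{Durbin}: we drop the exhausted positions, stably radix sort the others by $s[i{-}d{-}1]$, and obtain the new lengths by range minimum queries. The total time is $O(\sum_{i\in G}(R/r+g_i))$.

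The \emph{right key} of $i$ is $s[i..i{+}R)$, and its \emph{left key} is $s[i{-}R..i)$ read backwards. We apply Lemma~\ref{Group} to each kind of key and process all small groups. From every group we keep an item with the least key as a right or left \emph{representative}. The right \emph{type} of $i$ consists of a right representative whose key has the longest common prefix with that of $i$, and of the length of this prefix. The left type is symmetric. We compute the types by cutting $X$ into batches of size $n/\log n$ and sorting each together with the representatives. There are $\plog$ pairs of types. Let $Y$ contain the least position with each pair. Finally, we process $G\cup Y$ for every batch $G$.

Consider a required match, and put $u=s[x..x{+}d)$ and $v=s[x{+}d..x{+}\mu)$. If $x{+}d$ and $y{+}d$ share a small group, the match is served. Otherwise their right keys lie in different groups or in a group of equal keys. In both cases some right representative is followed by $v$. Likewise, some left representative is preceded by $u$. Hence every position with the same types as $y{+}d$ is preceded by $u$ and followed by $v$. As the match is leftmost, $y{+}d\in Y$, and the match is served with the batch containing $x{+}d$.\qed
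\end{proof}

\subsection{Anchors}\label{SectAnchors}

We use a variant of synchronizing sets~\cite{KK19} and partitioning sets~\cite{BGP}. Synchronizing sets, with periodic fragments treated separately, were applied to Lempel-Ziv parsing in~\cite{Ellert,KK24}. For even $\tau$, a set $A\subseteq[0..n)$ is \emph{$\tau$-local} if
\begin{enumerate}
\item whether $i\in A$ is determined by the string $s[i{-}\tau/2..i{+}\tau/2)$;
\item if $[i..j)\subseteq[0..n)$ avoids $A$ and $j>i+\tau$, then $s[i{+}\tau..j)$ has a period at most $\tau$.
\end{enumerate}

A \emph{$\tau$-run} is a fragment $s[u..v)$ of length at least $4\tau$ whose least period $p$ is at most $\tau$ and extends in neither direction. By the periodicity lemma, two $\tau$-runs overlap in fewer than $2\tau$ letters. Thus their starts are more than $2\tau$ apart, and so are their ends. For such a run, let $w\in[u..u{+}p)$ minimize $s[w..w{+}p)$ lexicographically.

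A $\tau$-local set $A$ defines two sets of \emph{anchors} in $[0..n)$. The set $A'$ consists of the positions $i-\tau$ for $i\in A$, called \emph{regular}, and of $u-1$ and $v-4\tau$ for all $\tau$-runs. The set $A''$ consists of $w$ and $w+p$ for all $\tau$-runs. Anchors that come from runs are \emph{periodic}; an anchor may be of both kinds. The string $s[j..j{+}4\tau]$ determines whether $j$ is a regular anchor and whether it is a periodic anchor of $A'$.

\begin{lemma}\label{Sync}
Let $(x,y,\mu)$ be a leftmost match with $\mu\ge10\tau$. Then (i) $(x,x{-}p,\mu)$ is a match for some $p\le\tau$, or (ii) in one of the sets $A',A''$, the first anchors at or after $x$ and $y$ are $x+d$ and $y+d$ for the same $d<\mu-4\tau$.
\end{lemma}
\begin{proof}
If $A'$ meets $[x..x{+}\mu{-}4\tau)$, then (ii) holds by the preceding remark. Otherwise $A$ avoids $[x{+}\tau..x{+}\mu{-}3\tau)$, so $s[x{+}2\tau..x{+}\mu{-}3\tau)$ lies in a $\tau$-run $s[u..v)$ with least period $p$. Neither $u-1$ nor $v-4\tau$ lies in $[x..x{+}\mu{-}4\tau)$, which forces $u\le x$ and $v\ge x+\mu$. If $x\ge u+p$, then (i) holds. Suppose $x<u+p$. The only elements of $A''$ in $[u..u{+}2\tau)$ are $w$ and $w+p$. Hence the first one at or after $x$ is $x+d$, where $d<p$ is the offset of the least rotation of $s[x..x{+}p)$. The occurrence at $y$ is leftmost, so it also starts within the first $p$ letters of its run, and the same argument gives $y+d$.\qed
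\end{proof}

The construction below is restricted recompression~\cite{KRRW,EK}, which goes back to Je\.z~\cite{Jez}. In part~(a) it is combined with deterministic coin tossing~\cite{CV}, in the manner of~\cite{BGP,KS}. The last property in~(a) will keep us from reading the same place at many scales.

\begin{lemma}\label{Local}
Put $\lambda_k=(8/7)^k$.

(a) There are a constant $\gamma$, nondecreasing even numbers $\tau_k=\Theta(\beta\lambda_k)$, sets $B_0\supseteq B_1\supseteq\cdots$, and $\tau_k$-local sets $A_k\subseteq B_k$, defined while $\lambda_k\le\plog$, with the following properties. Every interval $I$ has $|B_k\cap I|=O(1+|I|/\lambda_k)$. For each $i\in A_k\cap B_{k+\gamma}$, some fragment $s[j..i)$ longer than $\lambda_k$ is old.

(b) If $r$ exceeds a suitable constant, there is a $\tau$-local set of size $O(n/r)$ with $\tau=\Theta(r)$ and $\tau\le r/20$.

Compact lists of all these local sets and of their anchors can be built in $O(n)$ total time and $O(n)$ bits.
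\end{lemma}
\begin{proof}
Let $B_0=[0..n]$. The elements of $B_k$, called \emph{cuts}, divide $s$ into \emph{blocks}. A cut is \emph{inner} if it separates two blocks of length at most $\lambda_k$. An inner cut is \emph{flat} if these blocks are equal strings, and \emph{free} if neither it nor a neighbouring cut is flat. To obtain $B_{k+1}$, we delete all flat cuts and some pairwise nonadjacent free cuts. By induction, every block of $B_k$ has length at most $2\lambda_k$ or a period at most $\lambda_k$.

For (a), colour a free cut between blocks $u$ and $v$ by the index of the first bit in which $u\$$ and $v\$$ differ, together with this bit of $u\$$. Adjacent free cuts get different colours of $O(\log\log n)$ bits. The rule of Cole and Vishkin~\cite{CV} selects a maximal independent set in a path so coloured, deciding on each vertex from the colours within distance $O(\beta)$. We delete the selected cuts. Among any five consecutive inner cuts, either one is flat or the middle three are free, so at least one is deleted. An interval $I$ contains $O(1+|I|/\lambda_k)$ cuts that are not inner. Therefore
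\[
|B_{k+1}\cap I|\le\tfrac45|B_k\cap I|+O(1+|I|/\lambda_k).
\]
As $\frac45\cdot\frac87<1$, induction gives $|B_k\cap I|\le c_0(1+|I|/\lambda_k)$ for a constant $c_0$. The decision on a cut depends only on the letters and cuts within distance $O(\beta\lambda_k)$. Summing over the levels, membership in $B_k$ is determined by a context of radius $O(\beta\lambda_k)$.

Choose $\gamma$ with $(8/7)^\gamma\ge4c_0$. Let $A_k$ consist of the cuts $i<n$ of $B_k$ that are not in $B_{k+\gamma}$ or that end a block of $B_k$ longer than $2\lambda_k$. Such a block without its first period is old and longer than $\lambda_k$, as claimed. Take $\tau_k=2\lceil c_1\beta\lambda_k\rceil$ for a large constant $c_1$, so that the first condition of locality holds. For the second, suppose $[i..j)$ avoids $A_k$, and let $i'$ be its last cut ($i'=i$ if there is none). All positive cuts in $[i..i']$ lie in $B_{k+\gamma}$ and within $2\lambda_k$ of their predecessors. Hence $\frac{i'-i}{2\lambda_k}\le c_0+\frac{i'-i+1}{4\lambda_k}$, which gives $i'-i\le\tau_k$. The fragment $s[i'..j)$ lies in one block and so has a period at most $2\lambda_k\le\tau_k$.

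For (b), we build a second hierarchy. At level $k$ we label the strings of length at most $\lambda_k$ by $0$ and $1$, and delete the free cuts with label $0$ on the left and $1$ on the right. A random labelling deletes a quarter of the free cuts in expectation. For $\lambda_k\le r/4$, we count the pairs of adjacent blocks in a table of size $O(\sqrt n)$ and find an equally good labelling by conditional expectations. Then at least a quarter of the inner cuts are deleted, so the recurrence above holds for $I=[0..n]$. Thus level $k$ has $O(n/\lambda_k)$ cuts and takes $O(n/\lambda_k)$ time. The contexts now have radius $O(\lambda_k)$, so $B_k\setminus\{n\}$ is $\tau$-local for some $\tau=\Theta(\lambda_k)$. We stop at the last $k$ with $\tau\le r/20$.

It remains to compute the sets in (a) and the periodic anchors. Membership in them is decided by a fixed rule from a context of radius $\plog$. So we cut $s$ into \emph{chunks} of length $\sqrt n$, add margins of length $\plog$, and treat each chunk separately. In $O(\sqrt n)$ time we build its suffix array, the inverse array, and a structure for constant-time longest common prefix queries~\cite{KSB,BF}, and we find all its maximal repetitions~\cite{KolK}. A flatness test or a colour now costs $O(1)$. So does the rule of~\cite{CV}, which reads $O(\beta\log\log n)$ bits and can be tabulated. The position $w$ of a run is given by a range minimum query on the inverse suffix array. Altogether we spend $\sum_kO(n/\lambda_k)=O(n)$ time, and the lists take $\sum_kO(\frac n{\lambda_k}\log(2+\lambda_k))=O(n)$ bits.\qed
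\end{proof}

\subsection{Algorithm for Medium Factors}

Let $k_0$ be the least $k$ with $\lambda_k\ge r$, let $k_1$ be the least $k\ge k_0$ with $10\tau_k\ge L$, and put $L'=20\tau_{k_1}$. The \emph{target} of a position $x$ with $\lpf(x)>r/2$ is the leftmost match $(x,y,\mu)$ of length $\mu=\min\{\lpf(x),L'\}$. To prove Proposition~\ref{Medium}, we serve all targets. Throughout, we maintain the envelope $e$ of the listed matches.

First, in each chunk, with margins of length at least $L'$, we list a longest match inside the chunk for every position~\cite{CI}. This takes $O(n)$ time and serves the targets that fall under case~(i) of Lemma~\ref{Sync} for any $\tau$ used below.

\mycap{Full passes.} Given a $\tau$-local set $A$ and a number $R$, let the reach of an anchor of $A'$ or $A''$ be its distance to the previous anchor of the same set (or to $-1$), capped at $R$. A \emph{full pass} applies Lemma~\ref{Extend} to $A'$ and to $A''$. By Lemma~\ref{Sync}, all targets with lengths in $[10\tau..R]$ are then served.

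We make one full pass with the set of Lemma~\ref{Local}(b) and $R=10\tau_{k_0}=O(\beta r)$. If $r$ is too small for that lemma, we instead apply Lemma~\ref{Extend} with this $R$ to all positions, each with reach~$1$. We make another full pass with $A_{k_1}$ and $R=L'$. Each takes $O(n+n\beta/r)$ time.

\mycap{Filtered passes.} For $k=k_1{-}1,\ldots,k_0$, in this order, put $A=A_k$, $\tau=\tau_k$, and $R=10\tau_{k+1}=O(\tau)$. All targets of length at least $R$ have been served. We serve those with lengths in $[10\tau..R)$ as follows.
\begin{enumerate}
\item Call an anchor $j$ \emph{active} if $e(\max\{0,j{-}R\})<j+R$. Find the active anchors by Lemma~\ref{Envelope}.
\item Give each active regular anchor $i-\tau$ the key $s[i..i{+}\tau)\,s[i{-}\tau..i)$. Using Lemma~\ref{Group}, mark in a bit array those whose keys are not unique.
\item \emph{Keep} the marked anchors and the active periodic anchors. Apply Lemma~\ref{Extend} to the kept anchors of $A'$, and to those of $A''$, with the reaches they would have in a full pass.
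\end{enumerate}

Consider a target $(x,y,\mu)$ with $10\tau\le\mu<R$ that falls under case~(ii) of Lemma~\ref{Sync}. We have $\lpf(y)<\mu=\lpf(x)<R$. So neither $s[x..x{+}R)$ nor $s[y..y{+}R)$ is old, and both $x+d$ and $y+d$ are active. Since they are followed by the same $4\tau+1$ letters, they are both periodic or both regular with equal keys. Thus both are kept and the target is served. All passes use $O(n)$ bits, so only the time remains to be bounded.

We use the following observation: \emph{every active anchor $j$ is within distance $R$ of an end of a factor.} Otherwise $s[j{-}R..j{+}R)$ lies in a factor and is old. As $L'\ge2R$, the target of $j-R$ then has length at least $2R$ and was served earlier, so $j$ is not active.

\mycap{Cost of steps 1 and 2.} The passes have $O(n/r)$ anchors in total, so we can afford $O(\beta)$ time for each. It remains to bound the common prefixes in Lemma~\ref{Group}. For an active regular anchor $i-\tau$, let $\Delta_i$ be the largest number of leading letters that its key shares with another key. Define $\Delta_i^-$ likewise using only earlier anchors, so that $\Delta_i^-\le2\min\{\tau,\lpf(i)\}$. In any class of two or more keys with the same first $h$ letters, all but one have an earlier partner. Summing over $h$ gives $\sum\Delta_i\le2\sum\Delta_i^-$. Hence the total time of these steps is $O(n+n\beta/r)$ provided that
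\begin{equation}\label{Sum}
\sum_k\ \sum_{i\in A_k,\ i-\tau_k\text{ active}}\min\{\tau_k,\lpf(i)\}=O(\beta n).
\end{equation}

To prove (\ref{Sum}), fix a factor $z_t=s[p..q)$ and consider the terms with $p<i\le q$. Put $K=|z_{t-1}|+|z_t|+|z_{t+1}|$, counting missing factors as empty. By~(\ref{Two}), old fragments that start or end at $i$ have length at most $K$.

Suppose $\lambda_k\le K$. By the observation, $i$ is within $O(\tau_k)$ of $p$ or $q$. So scale $k$ has $O(\min\{K,\tau_k\}/\lambda_k)$ terms, each at most $\min\{K,\tau_k\}$. They contribute $O(\beta\min\{\tau_k,K^2/\tau_k\})$, which sums over $k$ to $O(\beta K)$.

Suppose $\lambda_k>K$. Then $i\in B_k\setminus B_{k+\gamma}$ by Lemma~\ref{Local}(a), so each $i$ occurs for at most $\gamma$ such scales. For the least such $k$, the set $B_k$ has only $O(1)$ elements in $[p..q]$, and the sets are nested. These terms therefore contribute $O(K)$ in all. The values $K$ sum to at most $3n$, and (\ref{Sum}) follows.

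\mycap{Cost of step 3.} Let $N_k$ be the number of factors of length at least $\tau_k/2$. As the $\tau_k$ grow geometrically, $\sum_k\tau_kN_k=O(n)$. Call a kept anchor \emph{good} if it is periodic or shares its key with an earlier anchor. In both cases there is an old fragment of length $\tau$ within distance $O(\tau)$, and by~(\ref{Two}) it meets one of these $N_k$ factors. By the observation, an end of that factor is also within distance $O(\tau)$. So the good anchors lie in $2N_k$ intervals of length $O(\tau)$. Consequently, there are $O(\beta N_k)$ of them and their reaches sum to $O(\tau N_k)$.

For a regular anchor $i-\tau$, let $h_i$ be the distance from $i$ to its predecessor in $A_k$, capped at $\tau/2$. The values $h_i$ of the good regular anchors also sum to $O(\tau N_k)$. The reach of $i-\tau$ is $O(h_i)$, and by locality $h_i$ is determined by the key. A kept anchor that is not good is the first with its key, and we charge it to the second, which is good. Hence both bounds hold for all kept anchors. Since $\lambda_k\ge r$ implies $\beta=O(\tau/r)$, step~3 takes
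\[
O(\beta N_k(\beta+R/r)+\tau N_k)=O(\tau_kN_k(1+\beta/r))
\]
time. The sum over $k$ is $O(n+n\beta/r)$, which proves Proposition~\ref{Medium}.

\section{Long Factors}\label{SectLong}

As in~\cite{Kos}, we combine a difference cover~\cite{BK} with range searching. The following result lets us make all structures static.

\begin{lemma}[see~\cite{KS}]\label{Sparse}
The compact trie of any $k\ge\sqrt n$ given suffixes of a read-only string of length $n$ over $[0..n^{O(1)})$ can be built deterministically in $O(n)$ time and $O(k)$ words.
\end{lemma}

\begin{lemma}\label{Long}
After preprocessing in $O(n)$ time and $o(n)$ bits, a long factor $z$ starting at a given position can be found, with a source, in $O(|z|)$ time.
\end{lemma}
\begin{proof}
Put $t=\sqrt L$ and $M=\{i\in[0..n)\colon i\bmod L<t\text{ or }t\mid i\}$, so that $|M|=O(n/\log^3n)$. For any $x,y\le n-L$ there is $d\in[0..L)$ with $x{+}d,y{+}d\in M$: the $t$ values $d$ with $(x+d)\bmod L<t$ cover all residues modulo $t$. Applying Lemma~\ref{Sparse} to $s$ and to its reversal, we sort $M$ by the suffixes $s[i..n)$ (the \emph{right order}) and by the reversed prefixes $s[0..i)$ (the \emph{left order}). Both orders support longest common prefix queries in $O(1)$ time~\cite{BF}. We build a balanced tree over the left order. Each node stores its positions in the right order, with a binary tree of minima over them. This takes $O(|M|\log n)$ time and words.

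Let $z$ start at $x$. For each of the $O(t)$ positions $i\in M\cap[x..x{+}L)$, consider the positions $j\in M$ that are less than $i$ and preceded by $s[x..i)$. Each yields a match at $x$, and by the choice of $M$ the longest of all these matches has length $\lpf(x)$. For fixed $i$, the best $j$ is nearest to $i$ on one of the two sides in the right order. The positions preceded by $s[x..i)$ form an interval of the left order, which we find by binary search and cover by $O(\log n)$ nodes. In each node the two nearest $j<i$ are found in $O(\log n)$ time. The total is $O(t\log^2n)=O(L)$.\qed
\end{proof}

\section{Reporting the Factors}\label{SectReport}

Proposition~\ref{Medium} produces sources in the wrong order, and we have no room to store them with their factors. We store only the sorted list of sources and gradually recover which source belongs to which factor by comparing contents.

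\subsection{Main Tools}

\begin{lemma}\label{Queues}
In $O(n)$ bits one can maintain $O(n)$ first-in first-out queues of nonempty $O(\log n)$-bit entries of total length $O(n)$, so that a batch of at most $n/\log n$ pushes, or of as many pops, takes $O(n/\log n)$ time.
\end{lemma}
\begin{proof}
We concatenate the queues into one string, with special letters ending each entry and each queue. We stably radix sort the batch by queue and rewrite the string. Unaffected stretches are copied $\Theta(\log n)$ letters at a time, with a table counting the ends of queues.\qed
\end{proof}

The next lemma gives a deterministic perfect hash function that is evaluated in batches.

\begin{lemma}\label{Names}
Consider a compact list of $k\le n$ fragments, each of length $O(\log\log n)$, of total length $O(n)$. In $O(n+k\beta)$ time and $O(n)$ bits one can build a structure assigning distinct \emph{names} from $[0..O(n))$ to the distinct strings among them. Given at most $n/\log n$ occurrences of these strings, of lengths $\mu_1,\mu_2,\ldots$, it finds their names in $O(n/\log n+\sum\mu_i/r)$ time.
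\end{lemma}
\begin{proof}
Put $\kappa_0=\log^{1.1}n$, $\kappa_1=\kappa_0^{2/3}$, and $\kappa_2=\kappa_1^{2/3}\le\log^{0.49}n$. Prefixing a string by the bit $1$, we view it as a $\kappa_0$-bit integer. Lemma~\ref{Group}, with keys consisting of the length followed by the string, generates these integers in sorted groups in $O(n+k\beta)$ time. We remove duplicates and cut each group into \emph{buckets} of $\kappa_0$ consecutive integers, the last possibly incomplete. We regenerate the buckets a constant number of times instead of storing them.

We describe a \emph{reduction} for sorted buckets of at most $\kappa$ integers of $\kappa$ bits, where $\kappa\in\{\kappa_0,\kappa_1\}$. Cut the integers into \emph{pieces} of $\kappa^{0.4}$ bits. For every two neighbours in a bucket, put their most significant differing pieces into a list $Q$, so that $|Q|\le2\kappa$. By sortedness, $Q$ contains the most significant differing pieces of any two integers of the bucket. Cut $Q$ into $O(\sqrt\kappa)$ packs of $\sqrt\kappa$ pieces. A pack has at most $\log^{0.99}n$ bits. For each pair of packs, equal or not, we increment a counter in a table of size $n^{o(1)}$ shared by all buckets. This takes $O(\kappa)$ time per bucket.

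From the counters we obtain a multigraph on the piece values, with an edge for each pair of unequal entries in each list $Q$. We colour its vertices one by one with $\log^5n$ colours, always taking the colour that creates the fewest monochromatic edges. At most a $\log^{-5}n$ fraction of the edges become monochromatic. The \emph{signature} of an integer is the sequence of the colours of its pieces. It has $O(\kappa^{0.6}\log\log n)\le\kappa^{2/3}$ bits. We give the zero piece colour zero, so that a table computes the signature in $O(1)$ time per significant digit. A bucket is \emph{bad} if two of its integers have equal signatures. Then one of its $O(\kappa^2)$ edges is monochromatic. So bad buckets contain $O(n\kappa^2/\log^5n)$ strings, which we store explicitly, with names of their own, in $o(n)$ bits.

We apply the reduction with $\kappa=\kappa_0$. We radix sort the buckets that are not bad by signature, a whole group at a time, and cut them into buckets of $\kappa_1$ signatures. We apply the reduction to these, and sort and cut again. A final bucket has at most $\kappa_2$ integers of $\kappa_2$ bits, and we reserve $\kappa_2$ names for it. There are $2^{O(\kappa_2^2)}=n^{o(1)}$ possible final buckets, and a random map to $[0..\kappa_2)$ is injective on a given one with probability $2^{-O(\kappa_2)}$. Choosing maps greedily by conditional expectations (cf.~\cite{NSS}), in $n^{o(1)}$ time we tabulate $2^{O(\kappa_2)}$ maps and an injective one for each possible bucket.

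We store the least integer of every bucket on all three levels, and the index of the map of every final bucket. This is a record of $O(\kappa_0)$ bits per top bucket, or $O(n)$ bits in total. To answer a batch, we sort it together with the explicit strings and the minima of the top buckets, which have $O(n/\log n)$ digits in all. This gives each query its name or its top bucket. The two lower buckets are found by computing the signatures and searching the stored minima. A search takes $O(1)$ table lookups in a tree with $\log^{0.2}n$ minima per node, since such a node has $o(\log n)$ bits. The stored map then gives the name.\qed
\end{proof}

\subsection{The Complete Algorithm}

We now prove Theorem~\ref{Upper}. We build the structures of Lemmas~\ref{Short} and~\ref{Long}, fix a large constant $c$, and cut $s$ into $c$ \emph{parts} of length $b=n/c$. The parts are handled from left to right. Lemmas~\ref{Envelope}, \ref{Queues}, and~\ref{Names} will be used with $O(b)$ in place of $n$.

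\mycap{Lengths.} For part $J$ we apply Proposition~\ref{Medium} to $s[(J{-}1)b..(J{+}1)b{+}L)$ and to each of the strings
\[
s[Ib..(I{+}1)b{+}L)\ \#\ s[Jb..(J{+}1)b{+}L),\qquad 0\le I\le J-2.
\]
Here \# is a new letter, fragments are clipped to $[0..n)$, and the strings are read from $s$ without copying. Their matches translate to matches in $s$. Each string has length $\Theta(b)$, and its value of $r$ is $\Theta(r)$ and at most $r$. For $x$ in part $J$, one of these strings contains a match at $x$ of length $\min\{\lpf(x),L\}$.

We keep the envelope $e$ of the listed matches that start in part $J$. Then $e(x)-x\le\lpf(x)$, and $e(x)-x\ge\min\{\lpf(x),L\}$ if $\lpf(x)>r/2$. So $e$ tells whether a factor is short, medium, or long, and gives the lengths of the medium ones. With Lemmas~\ref{Short} and~\ref{Long}, we find the factors starting in the part. We mark the factor boundaries in $[Jb..(J{+}1)b{+}L]$ and the starts of medium factors in bit arrays.

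\mycap{Collecting sources.} We list the matches again. If $x$ starts a medium factor, a match $(x,y,\mu)$ with $\mu>0$ gives a source for it exactly when $x+\mu$ is a boundary. For the first such match of each factor, we push $\mu$ to a queue indexed by the position of $y$ in the current string (Lemma~\ref{Queues}). After each string we empty the queues and merge their contents into one compact list of sources.

The part is divided into $P=2^{\lceil\log\log n\rceil}$ equal \emph{cells}. If $\mu\ge\log\log n$, we store with $\mu$ the index of the cell containing $x$. Thus a source carries $O(\mu)$ bits, and the list takes $O(b\log c)$ bits. The remaining medium factors and their sources are \emph{narrow}, and we apply Lemma~\ref{Names} to the narrow factors. There are $O(b/r)$ medium factors, so this takes $O(b+b\beta/r)$ time.

\mycap{Ordering sources.} Put $a_0=1$ and $a_{j+1}=\min\{P,2^{\lceil\sqrt{a_j}\rceil}a_j\}$. The sequence reaches $P$ in $O(\beta)$ steps. A \emph{task} of level $j$ consists of $P/a_j$ consecutive cells, a compact list of the medium factors starting there, and a compact list of sources. We maintain the invariant that the two lists can be paired so that each factor gets an earlier occurrence of itself and all stored cell indices are correct. The whole part is such a task of level~$0$.

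To split a task into subtasks of the next level, we send each source that has a cell index to the subtask containing that cell. For each narrow factor, from left to right, we push the index of its subtask to the queue indexed by its name. Then each narrow source, from left to right, pops an index from the queue of its own name and goes to that subtask. Among the copies of one string, this pairs the $i$th source with the $i$th factor. If some pairing puts every source before its factor, then so does this one. Hence the invariant is preserved.

We process the tasks depth first, from left to right. A single cell has $O(b/\log n)$ factors and sources. We stably sort both by content and pair them in the same way. Then we report the factors of the cell, recomputing the short and long ones.

A task takes $O(b/\log n)$ time plus $O(\mu/r)$ for each of its factors of length $\mu>r/2$. There are $O(P)$ tasks on $O(\beta)$ levels, so the total is $O(b+b\beta/r)$. A task of level $j$ has factors of total length $O(b/a_j)$, and its queue entries have $O(\sqrt{a_j})$ bits. By concavity, its subtasks take
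\[
O\Bigl(\frac b{a_j}\log(2+ca_{j+1})\Bigr)=O\Bigl(\frac b{a_j}(\sqrt{a_j}+\log c)\Bigr)
\]
bits, which sums over $j$ to $O(b\log c)$.

The whole algorithm thus takes $O(n+c^2(b+b\beta/r))=O(c(n+n\beta/r))$ time and $O(\frac nc\log c)+o(n)$ bits. For large $n$, the hidden constants do not depend on $c$. Choosing $c$ large enough in terms of $\epsilon$ proves Theorem~\ref{Upper}.

\section{Lower Bound}\label{SectLower}

We reduce from inverting a read-only permutation $\pi$, where a \emph{probe} returns one value $\pi(j)$. The union bound over configurations is the method of Borodin and Cook~\cite{BC}. Its usual application to sorting gives time $\Omega(m^2/S)$ on $m$ items~\cite{Beame}, which is only linear for $S=m$. We apply it on many time scales and show that each scale needs probes of its own. Counting on tower-like scales also underlies the lower bound for dynamic succinct dictionaries in~\cite{LLYZ}.

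\begin{lemma}\label{Invert}
Let $m$ be a power of two and $S\ge m$. Suppose a deterministic program has at most $2^S$ configurations and, for at least half of the permutations $\pi$ of $[0..m)$, prints $\pi^{-1}(0),\ldots,\pi^{-1}(m{-}1)$ in this order using at most $tm$ probes. Then $t=\Omega(\log^*m-\log^*(S/m))$.
\end{lemma}
\begin{proof}
With three values unread, at most one in six of the consistent permutations is inverted correctly, so $t\ge1/2$. Increasing $S$ and $t$ by constant factors, we may assume that the program probes $\pi(j)$ just before printing $j$, and that it stores the number of printed values, called the \emph{clock}.

Let $a_0$ be the least power of two that is at least $\max\{4t,8S/m\}$, and put $a_{j+1}=2^{a_j^2}$. If $a_0>m$, the claim is trivial. Otherwise let $h$ be the largest index with $a_h\le m$. For $j\le h$, cut $[0..m)$ into $a_j$ equal \emph{$j$-intervals}. These partitions are nested.

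Fix $j<h$ and any configuration, and run the program from there on a uniformly random $\pi$. A probe is \emph{fresh} if its argument has not yet been probed in this run. A fresh probe is \emph{lucky} if the returned value is in the same $(j{+}1)$-interval as the clock. Given the past, each of the first $m/2$ fresh probes is lucky with probability at most $2/a_{j+1}$. So the probability that at least $k=m/(2a_j)$ of them are lucky is at most
\[
2^{m/2}(2/a_{j+1})^k\le2^{m-ma_j/2}\le2^{-3S}.
\]
Since $h2^S2^{-3S}<1/2$, there is a permutation $\pi$ that is inverted within $tm$ probes and for which this event occurs for no $j$ and no configuration.

Consider the actual run on this $\pi$ and fix $j<h$. Divide the run into $a_j$ stages according to the $j$-interval containing the clock. At most $2t\le a_j/2$ stages make more than $m/2$ probes. Take any other stage, with interval $I$. Each $v\in I$ is returned by a probe of this stage, at the latest when the clock equals $v$. The first such probe is fresh for the run started at the beginning of the stage. By the choice of $\pi$, fewer than $k=|I|/2$ of these probes are lucky. Summing over the stages, at least $m/4$ probes return a value that is in the same $j$-interval as the clock but in a different $(j{+}1)$-interval.

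A probe has this property for at most one $j$, so $t\ge h/4$. Finally, $a_{h+1}>m$ and $\log^*a_{j+1}\le\log^*a_j+2$. Hence $\log^*m\le\log^*a_0+2h+2\le\log^*(S/m)+O(t)$.\qed
\end{proof}

\mycap{Proof of Theorem~\ref{Lower}.} Reserve two letters \# and \&, and encode each $v<n$ by a string $c_v$ of length $q=\lceil\log_{\sigma-2}n\rceil=\Theta(r)$ over the other letters. Put $w_v=\#c_v\&c_v$. Let $m=\Theta(n/r)$ be the largest power of two with $4(q+1)m\le n$. For a permutation $\pi$ of $[0..m)$, take the string
\[
w_{\pi(0)}w_{\pi(1)}\cdots w_{\pi(m-1)}\ w_0w_1\cdots w_{m-1},
\]
padded on the right to length $n$. Any machine word of it is determined by $O(1)$ probes.

The second copy of $w_v$ is old. By~(\ref{Two}), one of its halves $\#c_v$ and $\&c_v$ lies in a single factor. This half has exactly one earlier occurrence, in the first copy of $w_v$. Hence the source of that factor determines $\pi^{-1}(v)$. With $O(\log n)$ more bits, a parsing algorithm therefore prints $\pi^{-1}$ in order.

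If the algorithm is randomized, we fix its random bits so that it succeeds within its time bound for at least half of the permutations. We may assume that this bound is at most $n^2$, so a counter of used random bits takes $O(\log n)$ bits. The resulting program has $2^{O(S)}$ configurations, and Lemma~\ref{Invert} gives the theorem.\qed

\smallskip
Applied to the integers $\pi(j)m+j$, Lemma~\ref{Invert} also shows that printing $m$ read-only integers of $2\log m$ bits in sorted order with $O(m)$ bits of space takes $\Omega(m\log^*m)$ time. So the iterated logarithm in the sorting bound of~\cite{PP} cannot be removed.

\begin{thebibliography}{99}
\bibitem{Beame} Beame, P.: A general sequential time-space tradeoff for finding unique elements. SIAM J. Comput. 20(2), 270--277 (1991)
\bibitem{BP} Belazzougui, D., Puglisi, S.J.: Range predecessor and Lempel-Ziv parsing. In: SODA (2016)
\bibitem{BF} Bender, M.A., Farach-Colton, M.: The LCA problem revisited. In: LATIN (2000)
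\bibitem{BS} Bentley, J.L., Sedgewick, R.: Fast algorithms for sorting and searching strings. In: SODA (1997)
\bibitem{BGP} Birenzwige, O., Golan, S., Porat, E.: Locally consistent parsing for text indexing in small space. In: SODA (2020)
\bibitem{BC} Borodin, A., Cook, S.A.: A time-space tradeoff for sorting on a general sequential model of computation. SIAM J. Comput. 11(2) (1982)
\bibitem{BK} Burkhardt, S., K\"arkk\"ainen, J.: Fast lightweight suffix array construction and checking. In: CPM (2003)
\bibitem{CV} Cole, R., Vishkin, U.: Deterministic coin tossing with applications to optimal parallel list ranking. Inform. Control 70(1) (1986)
\bibitem{CI} Crochemore, M., Ilie, L.: Computing longest previous factor in linear time and applications. Inform. Process. Lett. 106(2) (2008)
\bibitem{Durbin} Durbin, R.: Efficient haplotype matching and storage using the positional Burrows-Wheeler transform (PBWT). Bioinformatics 30(9) (2014)
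\bibitem{Ellert} Ellert, J.: Sublinear time Lempel-Ziv (LZ77) factorization. In: SPIRE (2023)
\bibitem{EK} Ellert, J., Kociumaka, T.: Time-optimal construction of string synchronizing sets. In: STACS (2026). arXiv:2602.11324
\bibitem{EN} Ellert, J., Nalbach, L.: Practical and space-efficient LZ77 and LZ pre-compression via string synchronizing sets. arXiv:2609.30193 (2026)
\bibitem{FIKS} Fischer, J., I, T., K\"oppl, D., Sadakane, K.: Lempel-Ziv factorization powered by space efficient suffix trees. Algorithmica 80(7) (2018)
\bibitem{Jez} Je\.z, A.: Recompression: a simple and powerful technique for word equations. J. ACM 63(1) (2016)
\bibitem{KKP} K\"arkk\"ainen, J., Kempa, D., Puglisi, S.J.: Lightweight Lempel-Ziv parsing. In: SEA (2013)
\bibitem{KSB} K\"arkk\"ainen, J., Sanders, P., Burkhardt, S.: Linear work suffix array construction. J. ACM 53(6) (2006)
\bibitem{KK19} Kempa, D., Kociumaka, T.: String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. In: STOC (2019)
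\bibitem{KK24} Kempa, D., Kociumaka, T.: Lempel-Ziv (LZ77) factorization in sublinear time. In: FOCS (2024). arXiv:2409.12146
\bibitem{KRRW} Kociumaka, T., Radoszewski, J., Rytter, W., Wale\'n, T.: Internal pattern matching queries in a text and applications. SIAM J. Comput. 53(5) (2024)
\bibitem{KolK} Kolpakov, R., Kucherov, G.: Finding maximal repetitions in a word in linear time. In: FOCS (1999)
\bibitem{Kos} Kosolobov, D.: Faster lightweight Lempel-Ziv parsing. In: MFCS (2015). arXiv:1504.06712
\bibitem{KS} Kosolobov, D., Sivukhin, N.: Construction of sparse suffix trees and LCE indexes in optimal time and space. In: CPM (2024). arXiv:2105.03782
\bibitem{LZ} Lempel, A., Ziv, J.: On the complexity of finite sequences. IEEE Trans. Inform. Theory 22(1) (1976)
\bibitem{LLYZ} Li, T., Liang, J., Yu, H., Zhou, R.: Tight cell-probe lower bounds for dynamic succinct dictionaries. In: FOCS (2023)
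\bibitem{NSS} Naor, M., Schulman, L.J., Srinivasan, A.: Splitters and near-optimal derandomization. In: FOCS (1995)
\bibitem{PP} Pagh, R., Pagter, J.: Optimal time-space trade-offs for non-comparison-based sorting. In: SODA (2002)
\end{thebibliography}

\end{document}
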